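# Exact splitting of quadratic semigroups by Cholesky elimination

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bernier proved that if $p$ is a polynomial of degree at most two whose real part is bounded below, then $e^{-p^w}$ is a finite product of translations, shears, and exponential multipliers in space or frequency. We give a short, self-contained proof. The dissipation is recorded by a semidefinite Hermitian form on a space of dimension $2n+1$, and each step of Cholesky elimination on this form splits off one Gaussian factor. The proof also bounds the number of factors by $O(n^2)$, independently of $p$, and uses the least possible number of one-dimensional dissipative factors.

## 1. The theorem and previous work

Put $D_j=-i\partial_j$. Let $p(X)=X^{T}QX+Y^{T}X+c$ be a complex polynomial in $X=(x,\xi)\in\mathbb R^{2n}$, with $Q$ symmetric. Its Weyl quantization $p^w$ is obtained by substituting $X=(x,D)$.

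Assume throughout that $\operatorname{Re}p$ is bounded below on $\mathbb R^{2n}$. As usual, $e^{-tp^w}$ denotes the strongly continuous semigroup on $L^2(\mathbb R^n)$ generated by $-p^w$ [Hö]. We use only that its generator is defined on the Schwartz space $\mathcal S$ and equals $-p^w$ there. Remark 7 shows that even its existence follows from our argument.

**Theorem A** (Bernier [B, Theorem 1.3 and Remark 1.4]). *The operator $e^{-p^w}$ is a finite product of operators of the forms*
$$e^{\alpha\partial_j},\quad e^{i\alpha x_j},\quad e^{ia(\nabla)},\quad e^{ia(x)},\quad e^{\alpha x_k\partial_j}\ (k\ne j),\quad e^{-b(x)},\quad e^{b(\nabla)},\quad e^{\gamma},$$
*where $\alpha\in\mathbb R$, $\gamma\in\mathbb C$, and $a,b$ are real quadratic forms with $b\ge0$. The forms $a,b$ can be taken diagonal.*

### Known proofs

The only proof I know in this generality is Bernier's [B, §§3 and 5]. It uses:

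1. Hörmander's calculus of Fourier integral operators for positive complex symplectic maps [Hö];
2. an extra space variable to make $p$ homogeneous, and a continuity argument to fix a sign;
3. the polar decomposition theorem of Alphonse and Bernier [AB], together with the Baker–Campbell–Hausdorff formula for small times;
4. the symplectic normal form of nonnegative quadratic forms;
5. special splitting formulas for the harmonic oscillator and for dilations;
6. the inverse function theorem and the connectedness of $\mathrm{Sp}_{2n}(\mathbb R)$.

It gives no bound on the number of factors.

For homogeneous $p$, the operator $e^{-p^w}$ belongs to the oscillator semigroup [How, Hö]. Giacchi, Rodino and Tramontana [GRT], working in Hörmander's framework, show that this semigroup is generated by the Fourier transform, real linear changes of variables and multiplications by complex Gaussians. Linear terms need a further argument, since removing them may require an unbounded complex translation, or be impossible, as for $p=\xi^2+ix$. Viola [V] obtains a singular value decomposition with linear terms when the Hamilton flow is strictly positive, which is the compact case.

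### What is new

We give a proof that uses none of items 1–6 and no theory of the oscillator semigroup. It needs only linear algebra, linear differential equations and the completeness of the Hermite functions. Linear terms, degenerate symbols and large times require no separate treatment.

Call the following unitary operators *elementary*:
$$e^{\alpha\partial_j},\quad e^{i\alpha x_j},\quad e^{i\alpha\partial_j^2},\quad e^{i\alpha x_j^2},\quad e^{\alpha x_k\partial_j}\qquad(\alpha\in\mathbb R,\ k\ne j).$$
We prove the following statement, which contains Theorem A, including its diagonal form.

**Theorem B.** *There are $\gamma\in\mathbb C$, an integer $0\le r\le 2n$, and products $U_0,\dots,U_r$ of elementary unitaries such that*
$$e^{-p^w}=e^{\gamma}\,U_0\,e^{-x_1^2}\,U_1\cdots e^{-x_1^2}\,U_r .$$
*Apart from the scalar, at most $20n^2+12n$ factors occur in all.*

The proof occupies §§2–3. In §4 we compute $r$ and show that it is minimal.

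The new step is Lemma 2, together with the invariant that lets it handle linear terms. Removing one rank-one factor at a time is an idea familiar from the Cholesky and Cartan–Dieudonné factorizations and from Potapov's theory of $J$-contractions [P].

The other ingredients are known in substance, and we prove them in full. The positivity computation in Lemma 1 is standard (compare [B, §5.3]), and Lemma 3 is Gaussian elimination. Lemma 4 uses Hagedorn's ladder operators [Ha], which Lasser, Schubert and Troppmann applied to non-Hermitian evolutions [LST]. In the homogeneous case, intertwining relations go back to [How, Hö], and Giacchi [G] proves that they determine a bounded operator up to a scalar.

## 2. Notation

Let $V$ be the complex span of the operators $1,x_1,\dots,x_n,D_1,\dots,D_n$ on $\mathcal S$. The formal adjoint $f^*$ of $f\in V$ is obtained by conjugating its coefficients in this basis. We call $f$ *real* if $f=f^*$, and we take real and imaginary parts coefficientwise.

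For $f,g\in V$ the commutator $[f,g]$ is a scalar, and $\overline{[f,g]}=[g^*,f^*]$. Hence
$$\kappa(f,g)=[f,g^*]$$
is a Hermitian form on $V$. For any Hermitian form we abbreviate $h(f,f)$ to $h(f)$. For real $\ell$ and any $g\in V$,
$$\kappa(\ell)=0,\qquad \kappa\big([\ell,g]\,\ell,\ g\big)=-\big|[\ell,g]\big|^2. \tag{1}$$

A linear bijection $M$ of $V$ is *canonical* if $M1=1$ and $[Mf,Mg]=[f,g]$ for all $f,g$. It is *real* if it maps real elements to real elements. Put
$$h_M(f,g)=\kappa(Mf,Mg)-\kappa(f,g).$$
Since $1\in\ker h_M$, this form has rank at most $2n$.

**Definition.** A canonical map $M$ is *admissible* if $h_M\ge0$ and $\ker h_M$ is spanned by real elements $f$ for which $Mf$ is also real.

The second condition excludes complex translations such as $D_1\mapsto D_1+i$, for which $h_M=0$.

An operator $B$ *implements* $M$ if it is bounded and injective on $L^2$, maps $\mathcal S$ into $\mathcal S$, and satisfies
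$$Bf=(Mf)B\quad\text{on }\mathcal S,\qquad\text{for all } f\in V.$$
If $B$ and $B'$ implement $M$ and $M'$, then $BB'$ implements $MM'$.

For real $\ell$, define $E_\ell\, g=g-2[\ell,g]\,\ell$. Expanding the commutator shows that $E_\ell$ is canonical. Using (1),
$$E_\ell^{-1}g=g+2[\ell,g]\,\ell,\qquad \kappa(E_\ell^{\pm1}g)=\kappa(g)\pm4\big|[\ell,g]\big|^2. \tag{2}$$
Since $e^{-x_1^2}\partial_1=(\partial_1+2x_1)e^{-x_1^2}$, the operator $e^{-x_1^2}$ implements $E_{x_1}$.

## 3. Proof of Theorem B

### The flow on $V$

Write $P=p^w$. Since $\operatorname{Re}p$ is bounded below, its quadratic part is nonnegative and its linear part vanishes on the kernel of the quadratic part. Completing squares therefore gives
$$P=c_0+\sum_k\ell_k^2+iH,$$
where $c_0\in\mathbb R$, the $\ell_k\in V$ are real, and $H=(\operatorname{Im}p)^w$ is formally self-adjoint.

Define linear maps of $V$ into itself by
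$$A_0f=[f,iH],\qquad Af=[f,P]=A_0f-2\sum_k[\ell_k,f]\,\ell_k. \tag{3}$$
The map $A_0$ commutes with $*$. By the Jacobi identity, $[Af,g]+[f,Ag]=0$, and the same holds for $A_0$. Since also $A1=0$, the maps $M_t=e^{tA}$ are canonical.

**Lemma 1.** *$M_t$ is admissible for every $t>0$.*

*Proof.* Put $f_s=M_sf$ and differentiate $\kappa(f_s)$ using (3). The contribution of $A_0$ is $[A_0f_s,f_s^*]+[f_s,A_0f_s^*]=0$. The other terms are given by (1). Thus
$$h_{M_t}(f)=4\int_0^t\sum_k\big|[\ell_k,f_s]\big|^2\,ds\ \ge0. \tag{4}$$
If $h_{M_t}(f)=0$, then the curve $g_s=f_s$ satisfies
$$[\ell_k,g_s]=0\ \text{ for all }k,\qquad \dot g_s=A_0g_s\qquad(0\le s\le t). \tag{5}$$
Conversely, any solution of (5) satisfies $g_s=M_sg_0$ by (3), and $g_0\in\ker h_{M_t}$ by (4). The conditions (5) pass to real and imaginary parts. So $\operatorname{Re}f$ and $\operatorname{Im}f$ lie in $\ker h_{M_t}$, and their images under $M_t$ are the real elements $\operatorname{Re}f_t$ and $\operatorname{Im}f_t$. ∎

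### Removing the dissipation

**Lemma 2.** *Let $M$ be admissible and let $r=\operatorname{rank}h_M$. Then*
$$M=E_{m_1}\cdots E_{m_r}R,$$
*where $m_1,\dots,m_r\in V$ are real and nonconstant, and $R$ is a real canonical map.*

*Proof.* Write $h=h_M$ and use induction on $r$. If $r=0$, then $V$ is spanned by real elements with real images, so $M$ is real.

Let $r>0$. The real elements span $V$, so one of them lies outside $\ker h$. After scaling, we have a real $f$ with $h(f)=1$. Put
$$m=\operatorname{Im}(Mf),\qquad N=E_m^{-1}M.$$
For every $g\in V$ we have $\kappa(g,f)=[g,f]=[Mg,Mf]$. Therefore
$$h(g,f)=[Mg,\ (Mf)^*-Mf]=2i\,[m,Mg].$$
Taking $g=f$ shows that $m$ is nonconstant. Substituting into (2) gives
$$Ng=Mg-i\,h(g,f)\,m, \tag{6}$$
$$h_N(g)=h(g)-|h(g,f)|^2=h\big(g-h(g,f)f\big). \tag{7}$$
By (7), $h_N\ge0$ and $\ker h_N=\ker h\oplus\mathbb Cf$. By (6), $N$ agrees with $M$ on $\ker h$, and $Nf=Mf-im$ is real. So $N$ is admissible and $h_N$ has rank $r-1$. Since $M=E_mN$, the induction is complete. ∎

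### Factoring real maps

Each elementary unitary implements a real canonical map, which we call a *move*. The moves are listed below; basis elements not shown are fixed. The inverse of a move is a move.

| Operator | Move |
|---|---|
| $e^{\alpha\partial_j}$ | $x_j\mapsto x_j+\alpha$ |
| $e^{i\alpha x_j}$ | $D_j\mapsto D_j-\alpha$ |
| $e^{i\alpha\partial_j^2}$ | $x_j\mapsto x_j-2\alpha D_j$ |
| $e^{i\alpha x_j^2}$ | $D_j\mapsto D_j-2\alpha x_j$ |
| $e^{\alpha x_k\partial_j}$ (shear) | $x_j\mapsto x_j+\alpha x_k,\quad D_k\mapsto D_k-\alpha D_j$ |

**Lemma 3.** *(a) Any real nonconstant $m\in V$ can be sent to $x_1$ by at most $4n+1$ moves.*

*(b) Any real canonical map $R$ is a product of at most $4n^2+6n$ moves.*

*Proof.* (a) Write $m=\beta+\sum_j(a_jx_j+b_jD_j)$. The third and fourth moves add any real multiple of $a_j$ to $b_j$, or of $b_j$ to $a_j$. At most three of them turn a nonzero pair $(a_j,b_j)$ into $(1,0)$: make $b_j\neq0$, then $a_j=1$, then $b_j=0$. Doing this for each nonzero pair leaves $\beta$ plus a nonempty sum of distinct $x_j$. At most $n$ shears turn this into $\beta+x_1$, and one translation removes $\beta$.

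(b) We reduce $R$ to the identity by composing it on the left with moves. By (a), we can arrange that $Rx_1=x_1$. Then $[x_1,RD_1]=[x_1,D_1]$, so
$$RD_1=D_1+\alpha x_1+g,$$
where $\alpha\in\mathbb R$ and $g$ is a real element of $V'=\operatorname{span}\{1,x_j,D_j:j\ge2\}$.

If $g$ is constant, remove it by $D_1\mapsto D_1-g$. Otherwise, apply (a) in $V'$ to send $g$ to $x_2$, use two more moves to send $x_2$ to $D_2$, and remove $D_2$ by the shear with $D_1\mapsto D_1-D_2$. Finally, remove $\alpha x_1$ by $D_1\mapsto D_1-\alpha x_1$. All these moves fix $x_1$.

After at most $(4n+1)+(4n-3)+4=8n+2$ moves, $R$ fixes $x_1$ and $D_1$. It therefore preserves $V'$, the space of elements commuting with both. Repeat the procedure in $V'$. The total is at most $\sum_{j=1}^n(8j+2)=4n^2+6n$ moves. ∎

### Returning to operators

**Lemma 4.** *If $B$ implements $M_1$, then $e^{-P}=e^\gamma B$ for some $\gamma\in\mathbb C$.*

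*Proof.* Let $L_0$ be the span of the operators $\partial_j+x_j$, $1\le j\le n$. They commute, and their Gram matrix for $\kappa$ is $2I$. For $t\ge0$ put $L_t=M_tL_0$. This is an $n$-dimensional space of commuting operators, and by (4) the form $\kappa$ is positive definite on it.

Since $\kappa$ vanishes on multiplication operators, $L_t$ contains no nonzero multiplication operator. Hence it has a unique basis of the form
$$\partial_j+(Z_tx+\zeta_t)_j,\qquad 1\le j\le n,$$
where the matrix $Z_t$ and the vector $\zeta_t$ are smooth in $t$. Commutativity says that $Z_t$ is symmetric. The Gram matrix of this basis is then $2\operatorname{Re}Z_t$, so $\operatorname{Re}Z_t>0$. Consequently the Schwartz functions annihilated by $L_t$ are exactly the multiples of
$$G_t(x)=\exp\big(-\tfrac12\,x^TZ_tx-\zeta_t^Tx\big).$$
In particular $G_0=e^{-|x|^2/2}$.

For each $f\in V$, the operator $M_tf$ commutes with $\partial_t+P$, because $\frac{d}{dt}M_tf=[M_tf,P]$. So $(\partial_t+P)G_t$ is annihilated by $L_t$, and equals $\mu(t)G_t$ for some scalar $\mu(t)$. Evaluation at $x=0$ shows that $\mu$ is smooth. Thus $u_t=e^{-\int_0^t\mu}\,G_t$ solves $(\partial_t+P)u_t=0$. By the same commutation, so does
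$$v_t=(M_tf_1)\cdots(M_tf_d)\,u_t$$
for any $d\ge0$ and $f_1,\dots,f_d\in V$. The curve $v_t$ is smooth in $\mathcal S$, being $G_t$ times a polynomial with smooth coefficients. Hence $\frac{d}{dt}\big(e^{-(1-t)P}v_t\big)=0$ on $(0,1)$, and $v_1=e^{-P}v_0$.

Since $B$ implements $M_1$, the Schwartz function $Bu_0$ is annihilated by $L_1$. So $Bu_0=\lambda u_1$, and $\lambda\neq0$ because $B$ is injective. It follows that
$$Bv_0=(M_1f_1)\cdots(M_1f_d)\,Bu_0=\lambda v_1=\lambda e^{-P}v_0 .$$
The functions $v_0$ include every monomial times $e^{-|x|^2/2}$, so they span a dense subspace of $L^2$. Both operators are bounded, hence $B=\lambda e^{-P}$. ∎

### Conclusion

By Lemmas 1 and 2, $M_1=E_{m_1}\cdots E_{m_r}R$ with $r\le2n$.

By Lemma 3(a), there is a product $T_j$ of at most $4n+1$ moves with $T_jm_j=x_1$. Then $E_{m_j}=T_j^{-1}E_{x_1}T_j$. This map is implemented by $W_j^{-1}e^{-x_1^2}W_j$, where $W_j$ is the product of elementary unitaries corresponding to $T_j$. By Lemma 3(b), $R$ is implemented by a product $W$ of at most $4n^2+6n$ elementary unitaries.

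Lemma 4 now gives
$$e^{-p^w}=e^\gamma\,\big(W_1^{-1}e^{-x_1^2}W_1\big)\cdots\big(W_r^{-1}e^{-x_1^2}W_r\big)\,W .$$
Apart from the scalar, there are at most $2n(8n+3)+4n^2+6n=20n^2+12n$ factors. This proves Theorem B, and with it Theorem A. ∎

## 4. Complements

Nothing in this section is needed for the proof above.

**Example 5.** Let $n=1$ and $P=D^2+ix$. Then $M_tD=D+t$ and $M_tx=x+i(2tD+t^2)$. For $t>0$, apply Lemma 2 to $M_t$ with $f=x/(2\sqrt t)$. This gives $m=\sqrt t\,(D+t/2)$ and leaves the real map $x\mapsto x$, $D\mapsto D+t$. We recover, up to its scalar, the classical formula
$$e^{-t(D^2+ix)}=e^{-t^3/12}\,e^{-t(D+t/2)^2}\,e^{-itx}.$$

Next we identify $r$. Let $J=\begin{pmatrix}0&I\\-I&0\end{pmatrix}$. The *singular space* of Hitrik and Pravda-Starov [HP] is
$$\Sigma=\{X\in\mathbb R^{2n}:(\operatorname{Re}Q)(J\operatorname{Im}Q)^jX=0\ \text{ for all }j\ge0\}.$$

**Proposition 6.** *The construction above gives $r=2n-\dim\Sigma$. In every factorization of $e^{-p^w}$ as in Theorem A, diagonal or not, the ranks of the forms $b$ add up to at least $r$.*

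*Proof.* By (5), $f\in\ker h_{M_1}$ if and only if $[\ell_k,e^{sA_0}f]=0$ for all $k$ and all $s\in[0,1]$. Expand in $s$ and use $[A_0g,f]=-[g,A_0f]$. The condition becomes $[A_0^j\ell_k,f]=0$ for all $j,k$.

If the symbol of $g\in V$ has linear part $v^TX$, then that of $A_0g$ has linear part $-2v^TJ(\operatorname{Im}Q)X$. The linear parts of the $\ell_k$ have common kernel $\ker\operatorname{Re}Q$. So the linear parts of the $A_0^j\ell_k$ have common kernel $\Sigma$, and they span a space of dimension $2n-\dim\Sigma$. The commutator is nondegenerate on $V/\mathbb C1$. Hence this dimension is the codimension of $\ker h_{M_1}$, which is $r$.

Now take any factorization as in Theorem A. Its scalar and unitary factors implement real canonical maps, for which $h=0$. Writing $b$ as a sum of squares shows that $e^{-b(x)}$ and $e^{b(\nabla)}=e^{-b(D)}$ each implement a product of $\operatorname{rank}b$ maps $E_\ell$. By (2), each $h_{E_\ell}$ has rank at most one. The identity
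$$h_{MN}(f)=h_M(Nf)+h_N(f)$$
shows that this rank is subadditive under composition. So $e^{-P}$ implements a canonical map $M'$ with $\operatorname{rank}h_{M'}\le\sum\operatorname{rank}b$.

By §3, $e^{-P}$ also implements $M_1$. Thus for each $f\in V$, the operator $g=M'f-M_1f$ annihilates $e^{-P}\mathcal S$. This subspace is dense in $L^2$, because every factor is bounded and has dense range. For each $\varphi\in\mathcal S$, the function $g^*\varphi$ is orthogonal to it, so $g=0$. Hence $M'=M_1$ and $r\le\sum\operatorname{rank}b$. ∎

**Remark 7** (existence of the semigroup). The solutions $v_t$ in Lemma 4 were constructed for all $t\geq 0$ without using the semigroup. On $\mathcal S$ we have $\operatorname{Re}\langle Pu,u\rangle\ge c_0\|u\|^2$, so $\|v_t\|\le e^{-c_0t}\|v_0\|$. For $\lambda>-c_0$,
$$(\lambda+P)\int_0^Te^{-\lambda t}v_t\,dt=v_0-e^{-\lambda T}v_T\longrightarrow v_0\qquad(T\to\infty).$$
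Thus $(\lambda+P)\mathcal S$ is dense in $L^2$. By the Lumer–Phillips theorem, the closure of the dissipative operator $(c_0-P)|_{\mathcal S}$ generates a contraction semigroup. Multiplying it by $e^{-c_0t}$ gives $e^{-tP}$.
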